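# Stokes phenomena and duals of quasitriangular Poisson–Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex semisimple Lie algebra with its standard $r$–matrix. Toledano Laredo and Xu showed that Boalch's linearisation $\mathfrak g^*\to G^*$ is the semiclassical limit of a twist killing the KZ associator. We extend their theorem to every finite–dimensional complex quasitriangular Lie bialgebra $(\mathfrak g,r)$. The irregular type is a semisimple derivation $\mu$ preserving $r$, and need not be real or regular. The semiclassical limit is given by a closed formula in Stokes data, and continues analytically off a hypersurface. It is entire if $\operatorname{Ker}\mu$ is nilpotent, which covers all factorisable structures on reductive Lie algebras. We also show that an entire linearisation does not exist in general, even for $\mathfrak{sl}_2$.

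## 1. Introduction

### 1.1

Let $(\mathfrak g,r)$ be a finite–dimensional complex quasitriangular Lie bialgebra. Thus $r\in\mathfrak g\otimes\mathfrak g$ solves the classical Yang–Baxter equation, $\Omega=r+r^{21}$ is invariant, and the cobracket is $\delta(x)=[x\otimes1+1\otimes x,r]$. Let $G^*$ be the simply connected dual Poisson–Lie group, and give $\mathfrak g^*$ its linear Poisson structure.

A *linearisation* of $G^*$ is a Poisson map $\mathfrak g^*\to G^*$ which takes $0$ to $1$ and whose differential at $0$ is the identity. It may be formal, local, or *entire*, that is holomorphic on all of $\mathfrak g^*$.

Suppose that $\mathfrak g$ is semisimple and $r$ is standard. Boalch obtained an entire linearisation from the Stokes matrices of a connection with a second order pole and regular leading term $\mu$ [Bo1, Bo2]. For $\mu$ real and regular, Toledano Laredo used the dynamical KZ equations to construct a twist $J$ killing the KZ associator [TL2]. Quantum duality attaches to $J$ a formal linearisation $\pi_J$, its *semiclassical limit* (see 4.2). The main theorem of Toledano Laredo and Xu [TLX] states that $\pi_J$ is the Taylor series of Boalch's map.

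### 1.2

Quantum Stokes matrices have since been studied for poles of higher order [X2] and for $\mathfrak{gl}(m|n)$ [LWX], again with the standard $R$–matrix. For arbitrary $(\mathfrak g,r)$, Enriquez–Etingof–Marshall constructed a formal linearisation [EEM]. Alekseev–Meinrenken constructed a germ of one, for the larger class of coboundary Lie bialgebras [AM]. The aim of this paper is to obtain the global picture of 1.1 for arbitrary $(\mathfrak g,r)$.

### 1.3

An *irregular type* for $(\mathfrak g,r)$ is a semisimple derivation $\mu$ of $\mathfrak g$ which annihilates $r$. The choice $\mu=0$ is always available. Set $\mathfrak g_0=\operatorname{Ker}\mu$, and call $\mu$ *regular* if $\mathfrak g_0$ is nilpotent. For semisimple $\mathfrak g$, this is the usual notion.

We assume that the group $\Lambda\subset\mathbb C$ generated by the eigenvalues of $\mu$ satisfies
$$\Lambda\cap i\mathbb R=0.\tag{1.1}$$
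This is only a choice of direction in the $z$–plane. It holds if the eigenvalues are real, and in general it holds for $e^{i\theta}\mu$ for all but countably many $\theta$.

Let $h$ be a formal parameter, and set $\hbar=2\pi ih$. We say that $J\in1+hU\mathfrak g^{\otimes2}[[h]]$ *quantises* $r$ if it is counital and
$$\Phi_{\rm KZ}\,J_{12,3}J_{12}=J_{1,23}J_{23},\qquad R_J:=J_{21}^{-1}e^{\hbar\Omega/2}J=1+\hbar r+O(h^2).$$

To $(\mathfrak g,r,\mu)$ we attach a twist $J$ and a *Stokes map* $\mathcal S$. The latter is a holomorphic map to $G^*$ from the universal cover of $\mathfrak g^*\setminus Z$. Here $Z\not\ni0$ is an explicit, possibly empty, analytic hypersurface pulled back from $\mathfrak g_0^*$.

**Theorem A.** *The following holds for any $(\mathfrak g,r,\mu)$ as above.*

1. *The twist $J$ quantises $r$, and its semiclassical limit $\pi_J$ is the Taylor series of $\mathcal S$ at $0$.*
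2. *The map $\mathcal S$ is Poisson, and generically a local isomorphism. Any two of its branches are conjugate by a constant element of $G^*$.*
3. *If $\mu$ is regular, then $Z=\emptyset$ and $\mathcal S$ is an entire linearisation of $G^*$.*

The theorem of [TLX] is recovered in 6.3. The Belavin–Drinfeld classification gives the following consequence.

**Corollary B.** *If $\mathfrak g$ is reductive and $r$ is factorisable, that is $\Omega$ is non–degenerate, then $G^*$ has an entire linearisation by Stokes data. It is the semiclassical limit of a twist killing $\Phi_{\rm KZ}$. This applies to every non–triangular Lie bialgebra structure on a simple Lie algebra.*

### 1.4

One would like to remove the hypothesis in (3), if necessary by a different construction. This is impossible.

**Theorem C.** *There are quasitriangular Lie bialgebras of each of the following kinds for which $G^*$ has no entire linearisation.*

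1. *$\mathfrak g$ is solvable of dimension $3$.*
2. *$\mathfrak g=\mathfrak{sl}_2$.*
3. *$\mathfrak g$ has dimension $6$, and $r$ is factorisable.*

Taking $\mu=0$ shows that nilpotency of $\mathfrak g_0$ cannot be replaced by solvability or semisimplicity in Theorem A. Neither hypothesis of Corollary B can be dropped. We do not claim that a regular $\mu$ is necessary for each individual $r$.

### 1.5

The Stokes map is simplest to describe when $\mathfrak g_0$ is abelian. Embed $\mathfrak g^*$ in the dual of the double $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$, and identify $\mathfrak d^*$ with $\mathfrak d$ (see 2.4). For $B\in\mathfrak d$, let $S_\pm$ be the Stokes matrices of
$$d-\Big(\mu+\frac Bz\Big)dz.$$
Write the component of $B$ in $\operatorname{Ker}\mu$ as $x_0+y_0$, with $x_0\in\mathfrak g$ and $y_0\in\mathfrak g^*$. Since $S_\pm$ lie in unipotent groups, there are global factorisations
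$$e^{-\pi iy_0}S_+e^{\pi iy_0}=q_+p_+,\qquad e^{-\pi ix_0}S_-e^{\pi ix_0}=p_-q_-,$$
with $\log p_\pm\in\mathfrak g$ and $\log q_\pm\in\mathfrak g^*$. Then $\mathcal S=q_-e^{2\pi iy_0}q_+$. For general $\mathfrak g_0$, the formula also involves three values of the KZ associator.

### 1.6

The twist is a product $J=KF$. The factor $K$ is the regularised holonomy of the dynamical KZ equation of $\mathfrak d$, as in [TL2]. It twists the associator of $\mathfrak d$ into that of $\operatorname{Ker}\mu$. For Levi subalgebras of semisimple Lie algebras, such relative twists go back to [TL1, TL2], and related Poisson maps appear in [X1]. The factor $F$ is obtained by applying the construction of Etingof–Kazhdan [EK] after twisting by $K$. Our main computation is that of the semiclassical limits of $F$ and $F_{21}$.

The passage from the dynamical KZ equation to the classical one is the key observation of [TLX]. The use of the $R$–matrix to compute $\pi_J$ comes from [EEM]. For Belavin–Drinfeld $r$–matrices, an algebraic twist of the standard quantum group was found in [ESS], and a rational Poisson map between the standard and non–standard dual structures in [GV]. These are close in spirit to $F$ and to the factorisations in 1.5, but we do not use them.

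### 1.7 Outline of paper

Section 2 defines the Stokes map, and Section 3 the twist. Section 4 sets up semiclassical limits, and Section 5 computes that of $J$. Theorem A and Corollary B are proved in Section 6, and Theorem C in Section 7.

## 2. Stokes phenomena and Manin triples

### 2.1 Canonical solutions

As in [BTL], we first express Stokes data as universal series. Let $\Sigma=-\Sigma\subset\Lambda$ be a finite set containing $0$. Let $\mathcal F$ be the completed free algebra on primitive generators $X_\lambda$, $\lambda\in\Sigma$, with the derivation $\mu(X_\lambda)=\lambda X_\lambda$. Eigenvalues of $\mu$ are called *weights*. Analytic statements in $\mathcal F$ are understood degree by degree.

Set $X=\sum X_\lambda$. The substitution $\gamma=e^{z\mu}Y$ turns $\gamma'=(\mu+X/z)\gamma$ into
$$\frac{dY}{dz}=\frac{e^{-z\mu}(X)}{z}\,Y.\tag{2.1}$$
Integrating degree by degree gives a unique entire function $H_0$ such that $H_0(0)=1$ and $H_0z^X$ solves (2.1).

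Let $\mathbb H_\pm=\{z\ne0:\pm\operatorname{Im}z\ge0\}$. On $\mathbb H_\pm$, powers of $\mp iz$ are defined by the principal logarithm.

**Proposition.** *There are unique functions $H_\pm:\mathbb H_\pm\to\mathcal F$ such that $H_\pm=1+O(1/z)$ at infinity, and*
$$Y_\pm=e^{-z\mu}(H_\pm)\,(\mp iz)^{X_0}$$
*solves (2.1). The values of $H_0$ and $H_\pm$ are grouplike.*

*Proof.* We treat $H=H_+$. It must satisfy
$$H'=\mu(H)+(XH-HX_0)/z.\tag{2.2}$$
Its component $f$ of degree $n\ge1$ and weight $\lambda$ therefore solves $f'=\lambda f+g$, where $g$ is determined by the components of degree $n-1$. By induction, $g=O(z^{-1})$. If $\lambda=0$, then $g=O(z^{-2})$, because $X-X_0$ has no component of weight $0$.

For $\lambda=0$, set $f=-\int_z^\infty g$, integrating radially. For $\lambda\neq0$, use (1.1) to choose $\zeta$ with $|\zeta|=1$, $\operatorname{Im}\zeta>0$ and $\operatorname{Re}(\lambda\zeta)>0$, and set
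$$f(z)=-\int_0^\infty e^{-\lambda\zeta s}g(z+\zeta s)\,\zeta\,ds.\tag{2.3}$$
Since $|z+\zeta s|\ge|z|\operatorname{Im}\zeta$ on $\mathbb H_+$, we get $f=O(1/z)$ in both cases.

No non–zero multiple of $e^{\lambda z}$ tends to $0$ at infinity in a half–plane $\operatorname{Im}z\ge\rho$. This gives uniqueness, even on such a half–plane. Finally, $\Delta(H)$ and $H\otimes H$ solve the same equation with the same normalisation, so they coincide. The same argument applies to $H_0$. ∎

### 2.2 Connection and Stokes matrices

Define grouplike elements $\mathsf K_\pm$ and $\sigma_\pm$ by
$$Y_\pm=H_0\,(\mp iz)^X\,\mathsf K_\pm,\qquad \sigma_\pm=\mathsf K_\mp^{-1}e^{\pi iX}\mathsf K_\pm .$$
Then $Y_+=Y_-\sigma_+$ on $\mathbb R_{<0}$, and $Y_-=Y_+\sigma_-$ on $\mathbb R_{>0}$. The *Stokes matrices* are $S_\pm=\sigma_\pm e^{-\pi iX_0}$. By the symmetry $z\mapsto-z$, the substitution $X_\lambda\mapsto X_{-\lambda}$ exchanges the subscripts $\pm$.

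**Proposition.** *All weights $\lambda$ occurring in $S_\pm-1$ satisfy $\pm\operatorname{Re}\lambda>0$.*

*Proof.* For $z=-s$ and $s\to+\infty$,
$$e^{-s\mu}(\sigma_+)=(iz)^{-X_0}H_-^{-1}H_+(-iz)^{X_0}\longrightarrow e^{\pi iX_0}.$$
Hence the components of $\sigma_+$ with $\operatorname{Re}\lambda<0$ vanish, and that of weight $0$ is $e^{\pi iX_0}$. The claim for $S_-$ follows by symmetry. ∎

### 2.3 Convergence

Let $\mathfrak d$ be a finite–dimensional Lie algebra, and $\mu$ a semisimple derivation of $\mathfrak d$ with eigenvalues in $\Sigma$. Write $\mathfrak d=\mathfrak d_-\oplus\mathfrak d_0\oplus\mathfrak d_+$ according to the sign of $\operatorname{Re}\lambda$. Let $D_\pm,D_0$ be the corresponding simply connected groups.

Substituting the components $B_\lambda$ of $B\in\mathfrak d$ for the $X_\lambda$ gives formal maps $\mathsf K_\pm(B)$, $\sigma_\pm(B)$ and $S_\pm(B)$. Call $b\in\mathfrak d_0$ *resonant* if $\operatorname{ad}b$ has a non–zero integer eigenvalue on $\mathfrak d_0$. The following is a version of the classical existence theorem for Stokes matrices [BJL].

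**Proposition.** *The series $S_\pm(B)$ converge near $0$, and extend to holomorphic maps $\{B:B_0\text{ is not resonant}\}\to D_\pm$.*

*Proof.* Embed $\mathfrak d\rtimes\mathbb C\mu$ in a matrix algebra, and let $\mathcal E$ be the unital subalgebra generated by $\mathfrak d$. The derivation $\mu$ is semisimple on $\mathcal E$, with weights in $\Lambda$. In particular, $\mathfrak d_\pm$ consist of nilpotent matrices, and $D_\pm$ are closed algebraic subgroups of $\mathcal E^\times$.

The non–resonant set is the complement of a hypersurface, hence connected. It suffices to work on a connected, relatively compact open subset $W\ni0$ of it.

Write (2.2) as $H'=\mu(H)+AH-HB_0/z$, where $A=B/z$. The substitution $H=g\widetilde H$ replaces $A$ by $g^{-1}(Ag+\mu(g)-g')$. Suppose that $A=B_0/z+A_kz^{-k}+O(z^{-k-1})$. Then:

- the choice $g=\exp(az^{-k})$, with $a\in\mathfrak d_+\oplus\mathfrak d_-$, adds $\mu(a)$ to $A_k$;
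- for $k\ge2$, the choice $g=\exp(az^{1-k})$, with $a\in\mathfrak d_0$, adds $(k-1+\operatorname{ad}B_0)a$ to $A_k$.

Initially $k=1$, and $A_1=B-B_0$ has no component in $\mathfrak d_0$. For any $N$, we thus find $g=1+O(1/z)$, holomorphic in $B$, which brings $A$ to $B_0/z+E$ with $E=O(z^{-N-1})$.

Let $\mathcal I$ be the operator given on each weight space by the integrals of 2.1. Then $\widetilde H=1+G$ is a solution provided
$$G=\mathcal I\big(E+EG+[B_0,G]/z\big).\tag{2.4}$$
Norm $\mathcal E$ by summing over weight spaces, and set $\|G\|_N=\sup_{\operatorname{Im}z\ge\rho}|z^NG|$. The radial integral and (2.3) give
$$\|\mathcal If\|_N\le(1/N+C_N/\rho)\,\|f\|_{N+1}.$$
Choose $N$ large in terms of $W$, and then $\rho$ large. The right–hand side of (2.4) is then a contraction for $\|\cdot\|_N$, uniformly on $W$.

Its fixed point gives a solution $H=1+O(1/z)$, holomorphic in $B\in W$, with uniform bounds. By Cauchy's estimates and the uniqueness argument of 2.1, its Taylor series at $B=0$ is $H_+(B)$. The same applies to $H_-$.

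Continuing these solutions to the real axis gives holomorphic functions $W\to\mathcal E^\times$ with Taylor series $S_\pm(B)$. The equations defining $D_\pm$ hold for the Taylor series, hence on $W$. ∎

We also need Drinfeld's series $\Phi(x,y)=G_1^{-1}G_0$. Here $G_0\sim t^x$ and $G_1\sim(1-t)^y$ are the normalised solutions at $t=0,1$ of
$$G'=\Big(\frac xt+\frac y{t-1}\Big)G.$$
Its logarithm is a Lie series without linear term, and $\Phi(y,x)=\Phi(x,y)^{-1}$ [Dr2]. By the theory of regular singular points, $\Phi(x,y)$ is a holomorphic $D_0$–valued function of non–resonant $x,y\in\mathfrak d_0$. Moreover, $\operatorname{Ad}\Phi(x,y)$ is meromorphic on $\mathfrak d_0\times\mathfrak d_0$.

### 2.4 Presentations

Assume from now on that $\mathfrak d=\mathfrak p\oplus\mathfrak q$ is a Manin triple, and that $\mu$ is skew for its invariant form and preserves $\mathfrak p$ and $\mathfrak q$. Let $P,Q,P_0,Q_0,P_\pm,Q_\pm$ be the simply connected groups of $\mathfrak p,\mathfrak q$ and of their intersections with $\mathfrak d_0,\mathfrak d_\pm$. The natural homomorphisms between these groups are left implicit.

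The canonical element $r_{\mathfrak d}\in\mathfrak p\otimes\mathfrak q$ makes $\mathfrak d$ a factorisable Lie bialgebra. Its dual group is $D^*=Q\times P$, through the Lie algebra isomorphism
$$\xi\longmapsto\big((\xi\otimes\operatorname{id})r_{\mathfrak d},\,-(\operatorname{id}\otimes\xi)r_{\mathfrak d}\big).$$
We identify $B\in\mathfrak d$ with $2\pi i(B,\cdot)\in\mathfrak d^*$. The isomorphism then reads
$$B\longmapsto(2\pi iB_{\mathfrak q},-2\pi iB_{\mathfrak p}).\tag{2.5}$$

A *presentation* of $(\mathfrak g,r,\mu)$ is such a triple, together with a surjective Lie algebra map $\varpi:\mathfrak d\to\mathfrak g$ which commutes with $\mu$ and takes $r_{\mathfrak d}$ to $r$.

The *canonical presentation* is the double, with $\mathfrak p=\mathfrak g$, $\mathfrak q=\mathfrak g^*$ and $\varpi(x+\xi)=x+(\xi\otimes\operatorname{id})r$ (see, e.g., [HY]). The derivation $\mu$ acts on $\mathfrak g^*$ by $-\mu^t$. Theorem A refers to this presentation.

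### 2.5 Factorisation

**Lemma.**

1. *The map $P_0\times Q_0\to D_0$, $(\alpha,\beta)\mapsto\beta\alpha^{-1}$, is a covering of $O=\{g:\mathfrak q_0\cap\operatorname{Ad}_g\mathfrak p_0=0\}$.*
2. *If $\mathfrak d_0$ is nilpotent, this map is an isomorphism onto $D_0$.*
3. *The product maps $Q_+\times P_+\to D_+$ and $P_-\times Q_-\to D_-$ are isomorphisms of varieties.*

*Proof.* The set $O$ is the union of the open orbits of $Q_0\times P_0$. It is the complement of the zero set of a holomorphic determinant, hence connected. It is therefore a single orbit with discrete stabiliser, which proves (1).

A unipotent group acting on an affine variety has closed orbits, and it has no non–trivial finite subgroups. This gives (2) and (3). ∎

Write $B_0=x_0+y_0$ with $x_0\in\mathfrak p_0$ and $y_0\in\mathfrak q_0$, and set
$$\varphi=\Phi(x_0,y_0),\qquad\varphi_x=\Phi(x_0,-B_0),\qquad\varphi_y=\Phi(y_0,-B_0).$$
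Let $Z_{\mathfrak d}$ be the set of $B$ such that one of $x_0,y_0,B_0$ is resonant, or $\varphi\notin O$. Since $\operatorname{Ad}\varphi$ is meromorphic, $Z_{\mathfrak d}$ is an analytic hypersurface. It does not contain $0$, and it is empty if $\mathfrak d_0$ is nilpotent.

### 2.6 The Stokes map of a Manin triple

On the universal cover of $\mathfrak d\setminus Z_{\mathfrak d}$, there is a unique holomorphic factorisation $\varphi=\beta\alpha^{-1}$ with $\alpha=\beta=1$ at the base point $0$. Set
$$k_+=\varphi_ye^{\pi iy_0}\beta,\qquad k_-=\varphi_xe^{\pi ix_0}\alpha.$$
Since $D_0$ normalises $D_\pm$, we may define $p_\pm\in P_\pm$ and $q_\pm\in Q_\pm$ by
$$k_+^{-1}S_+(B)k_+=q_+p_+,\qquad k_-^{-1}S_-(B)k_-=p_-q_-.\tag{2.6}$$

**Definition.** The *Stokes map* of $\mathfrak d$ is the holomorphic map $\mathcal S_{\mathfrak d}=(q,p^{-1})$ to $Q\times P$, where
$$p=p_+\cdot\alpha^{-1}e^{2\pi ix_0}\alpha\cdot p_-,\qquad q=q_-\cdot\beta^{-1}e^{2\pi iy_0}\beta\cdot q_+.\tag{2.7}$$

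The only source of multivaluedness is the pair $(\alpha,\beta)$. Another branch replaces it by $(\alpha\gamma,\beta\gamma')$, where the constants $\gamma\in P_0$ and $\gamma'\in Q_0$ have the same image in $D_0$. This image normalises both $P_\pm$ and $Q_\pm$. Hence $\mathcal S_{\mathfrak d}$ is conjugated by $(\gamma',\gamma)$.

## 3. Stokes phenomena and relative twists

### 3.1 The differential twist

Set $\mathfrak U=U\mathfrak d[[h]]$, with its usual coproduct $\Delta$. Decompose the Casimir tensor of $\mathfrak d$ as $\Omega=\sum\Omega^\lambda$, with $\Omega^\lambda\in\mathfrak d_\lambda\otimes\mathfrak d_{-\lambda}$. Let
$$\Phi_{\rm KZ}=\Phi(h\Omega_{12},h\Omega_{23}),\qquad\Phi^0=\Phi(h\Omega^0_{12},h\Omega^0_{23}).$$
By [Dr2], $(\mathfrak U,\Delta,\Phi_{\rm KZ},e^{\pi ih\Omega})$ is a quasitriangular quasi–bialgebra.

Let $K$ be the image of $\mathsf K_+$ under $X_\lambda\mapsto h\Omega^\lambda$. The image of $\mathsf K_-$ is then $K_{21}$. The twisted $R$–matrix is therefore a Stokes matrix:
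$$R_K=K_{21}^{-1}e^{\pi ih\Omega}K=\sigma_+(h\Omega^\lambda),\qquad R_K^{21}=\sigma_-(h\Omega^\lambda).\tag{3.1}$$
Each $\Omega^\lambda$ commutes with $\Delta(\mathfrak d_0)$. Hence so does $K$, and $\Delta_K=K^{-1}\Delta(\cdot)K$ agrees with $\Delta$ on $U\mathfrak d_0$.

### 3.2 The relative twist equation

**Theorem.** *The following holds:*
$$\Phi_{\rm KZ}\,K_{12,3}K_{12}=K_{1,23}K_{23}\,\Phi^0.$$

*Proof.* Assume first that the weights are real. Set $\omega(t)=ht^{-1}\sum e^{-i\lambda t}\Omega^\lambda$. The connection
$$d-\sum_{j<k}\omega_{jk}(t_j-t_k)\,d(t_j-t_k)$$
on $t_1>t_2>t_3$ is flat. Indeed, its form is closed, and is the image of the KZ form under the automorphism $\exp(-i\sum t_j\mu^{(j)})$, so its square vanishes.

Use the coordinates $u=t_1-t_2$ and $w=t_2-t_3$. For large $L$, consider the hexagon with vertices
$$V_1=(L^{-2},L^{-1}),\quad V_2=(L^{-2},L^2),\quad V_3=(L,L^2),$$
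$$V_4=(L^2,L),\quad V_5=(L^2,L^{-2}),\quad V_6=(L^{-1},L^{-2}).$$
Write $\approx$ for equality up to $O(L^{-1}\log^NL)$ at each order in $h$, where $N$ depends on the order.

Let $a,b$ be connection forms along a side, with values in $h$ times a fixed finite–dimensional space, and with $L^1$–norms $O(\log L)$. Suppose that the primitive $e=\int(a-b)$, taken from the initial point, is uniformly $O(1/L)$. Then the parallel transports satisfy $T_a\approx T_b$, because
$$T_b^{-1}T_a=1+T_b^{-1}eT_a+\int T_b^{-1}(be-ea)T_a.$$

This allows the following replacements.

- On $V_1V_2$, replace $\omega_{13}(u+w)$ by $\omega_{13}(w)$. The primitive of the difference consists of two integrals of $\omega_{13}=O(L)$ over intervals of length $L^{-2}$.
- On $V_2V_3$, drop $\omega_{13}(u+w)$. It is $O(L^{-2})$, on a side of length at most $L$.
- On $V_3V_4$, where $u+w$ is constant, drop the terms with $\lambda\ne0$. Indeed, $\int e^{-i\lambda t}dt/t=O(1/L)$ over any interval in $[L,\infty)$.
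- On $V_1V_6$, where $u+w$ is again constant, replace $\omega(t)$ by $h\Omega/t$. The difference is bounded, and the side has length $O(1/L)$.

The sides $V_6V_5$ and $V_5V_4$ are treated like the first two.

By 2.1 and 2.2, the transport of $\omega$ from $a\in\{L^{-1},L^{-2}\}$ to $b\in\{L,L^2\}$ is $\approx b^{h\Omega^0}K^{-1}a^{-h\Omega}$. On $V_3V_4$ and $V_1V_6$, we obtain the equation defining $\Phi$ in the variable $u/(u+w)$.

The transport along $V_1V_2V_3V_4$ is thus
$$\approx\big(L^{-h\Omega^0_{23}}\Phi^0L^{h\Omega^0_{12}}\big)\big(L^{h\Omega^0_{12}}K_{12}^{-1}L^{2h\Omega_{12}}\big)\big(L^{2h\Omega^0_{12,3}}K_{12,3}^{-1}L^{h\Omega_{12,3}}\big),$$
and that along $V_1V_6V_5V_4$ is
$$\approx\big(L^{h\Omega^0_{23}}K_{23}^{-1}L^{2h\Omega_{23}}\big)\big(L^{2h\Omega^0_{1,23}}K_{1,23}^{-1}L^{h\Omega_{1,23}}\big)\big(L^{-h\Omega_{23}}\Phi_{\rm KZ}L^{h\Omega_{12}}\big).$$
Put $C=\sum_{j<k}\Omega_{jk}$ and $C^0=\sum_{j<k}\Omega^0_{jk}$. The tensor $\Omega$ is $\mathfrak d$–invariant, $K$ is $\mathfrak d_0$–invariant, and $C^0$ commutes with each $\Omega^0_{jk}$. Both products can therefore be written as
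$$L^{h(2C^0-\Omega^0_{23})}\cdot T\cdot L^{h(C+\Omega_{12})},$$
with $T=\Phi^0K_{12}^{-1}K_{12,3}^{-1}$ and $T=K_{23}^{-1}K_{1,23}^{-1}\Phi_{\rm KZ}$ respectively. By flatness, these two values of $T$ are $\approx$. They do not depend on $L$, so they are equal.

For complex weights, fix $n\ge1$ and set $\lambda_s=\operatorname{Re}\lambda+s\operatorname{Im}\lambda$. Let $s$ range over a thin convex neighbourhood of the segment $[0,i]$. By (1.1), we may assume that $\operatorname{Re}\lambda_s\ne0$ for the finitely many non–zero weights $\lambda$ of $\mathcal F$ in degrees $\le n$. The integrals of 2.1, with $\lambda_s$ in place of $\lambda$, then define $K(s)$ modulo $h^{n+1}$, holomorphically in $s$.

For real $s$, uniqueness shows that $K(s)$ is the twist attached to the derivation with real eigenvalues $\lambda_s$, whose kernel is $\mathfrak d_0$. The identity therefore holds modulo $h^{n+1}$ for real $s$. By analytic continuation, it holds for $s=i$. ∎

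Thus $\mathfrak U_K=(\mathfrak U,\Delta_K,\Phi^0,R_K)$ is a quasitriangular quasi–bialgebra.

### 3.3 Killing the remaining associator

We now follow [EK], working in the braided category of topologically free $\mathfrak U_K$–modules. Let
$$M_{\mathfrak p}=(U\mathfrak d/U\mathfrak d\,\mathfrak p)[[h]],\qquad M_{\mathfrak q}=(U\mathfrak d/U\mathfrak d\,\mathfrak q)[[h]],$$
with generators $v_{\mathfrak p}$ and $v_{\mathfrak q}$.

Each $\Omega^\lambda$ lies in $\mathfrak p\otimes\mathfrak q+\mathfrak q\otimes\mathfrak p$, and so kills $v_{\mathfrak p}^{\otimes2}$. Hence $K$ fixes $v_{\mathfrak p}^{\otimes2}$, and $\Phi^0$ fixes $v_{\mathfrak p}^{\otimes3}$. It follows that $v_{\mathfrak p}\mapsto v_{\mathfrak p}^{\otimes2}$ makes $M_{\mathfrak p}$ a counital coalgebra in this category. The same holds for $M_{\mathfrak q}$.

The tensor product of two coalgebras in a braided category is a coalgebra. For $M=M_{\mathfrak p}\otimes M_{\mathfrak q}$, the coproduct takes $v=v_{\mathfrak p}\otimes v_{\mathfrak q}$ to $\Theta(v\otimes v)$, where
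$$\Theta=(\Phi^0_{1,2,34})^{-1}\,\Phi^0_{2,3,4}\,(R_K)_{32}\,(\Phi^0_{3,2,4})^{-1}\,\Phi^0_{1,3,24}.\tag{3.2}$$
Here the factors of $M\otimes M$ are numbered in order, and $\Phi^0_{a,b,c}=\Phi(h\Omega^0_{a,b},h\Omega^0_{b,c})$.

The module map
$$\phi:\mathfrak U\to M,\qquad u\mapsto\Delta_K(u)v,$$
is bijective, since it is so modulo $h$ by the PBW theorem. Define
$$F=(\phi\otimes\phi)^{-1}\big(\Theta(v\otimes v)\big),\qquad J=KF.\tag{3.3}$$
Under $\phi$, the coproduct of $M$ becomes $u\mapsto\Delta_K(u)F$. The coalgebra axioms therefore say that $F$ is counital and that
$$\Phi^0\,(\Delta_K\otimes\operatorname{id})(F)\,F_{12}=(\operatorname{id}\otimes\Delta_K)(F)\,F_{23}.$$
Together with Theorem 3.2, this shows that $J$ kills $\Phi_{\rm KZ}$. Consequently $(\mathfrak U,\Delta_J,R_J)$ is a quasitriangular Hopf algebra, with $\Delta_J=J^{-1}\Delta(\cdot)J$ and $R_J=F_{21}^{-1}R_KF$.

## 4. Filtrations and quantum duality

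### 4.1 Semiclassical limits

For a vector space $V$ with an increasing, exhaustive filtration, set
$$V'=\Big\{\sum_{k\ge0}h^kv_k:v_k\in V_{\le k}\Big\}.$$
The *semiclassical limit* of $v\in V'$ is its class $\operatorname{scl}(v)$ in $V'/hV'=\prod_k\operatorname{gr}_kV$.

Call a map $\sum h^k\psi_k:V[[h]]\to W[[h]]$ *filtered* if $\psi_k$ raises degrees by at most $k$. Equivalently, it takes $V'$ to $W'$. Composites and tensor products of filtered maps are filtered. So is the inverse, if $\psi_0$ is an isomorphism of filtered spaces.

In a tensor product of enveloping algebras and of the modules of 3.3, we declare each factor *large* or *small*. Large factors carry the PBW filtration, and small factors sit in degree $0$.

A large factor $U\mathfrak g$ contributes formal functions on $\mathfrak g^*$, with $\hbar x$ giving the linear function $x$. The commutator divided by $\hbar$ induces the linear Poisson bracket. For $\mathfrak d$, the element $hx$ gives the function $B\mapsto(x,B)$. Since $\mathfrak p^\perp=\mathfrak p$, a large factor $M_{\mathfrak p}$ contributes formal functions on $\mathfrak p$, and similarly for $M_{\mathfrak q}$.

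For an element of $\mathfrak U^{\otimes2}$, we take the first factor small and the second large, unless stated otherwise. Thus $\operatorname{scl}(h\Omega^\lambda)=B_\lambda$, and
$$\operatorname{scl}K=\mathsf K_+(B),\qquad\operatorname{scl}R_K=\sigma_+(B),\qquad\operatorname{scl}R_K^{21}=\sigma_-(B).\tag{4.1}$$

### 4.2 The formal linearisation of a twist

Let $J$ quantise $(\mathfrak g,r)$. Drinfeld's dual algebra [Dr1] is
$$U_J'=\big\{u\in U\mathfrak g[[h]]:(\operatorname{id}-\varepsilon)^{\otimes n}\Delta_J^{(n)}(u)\in h^nU\mathfrak g^{\otimes n}[[h]]\text{ for all }n\big\}.$$
The following is a variant of a result of Enriquez–Halbout [EH].

**Proposition.** *Assume that $\Delta_J$ is filtered, with all factors large. Then the following holds.*

1. *$U_J'=(U\mathfrak g)'$.*
2. *$\Delta_J$ induces a formal group law $m_J$ on $\mathfrak g^*$. There is a unique isomorphism of formal groups $\pi_J:(\mathfrak g^*,m_J)\to G^*$ tangent to the identity, and it is Poisson.*

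*Proof.* (1) The operator $(\operatorname{id}-\varepsilon)^{\otimes n}$ kills tensors of total degree $<n$. Hence $(U\mathfrak g)'\subset U_J'$.

Conversely, suppose that $u=\sum h^ju_j\in U'_J$, and that $k$ is minimal with $\deg u_k>k$. Subtracting the earlier terms, we may assume that they vanish. The condition for $n=k+1$ gives $(\operatorname{id}-\varepsilon)^{\otimes n}\Delta^{(n)}(u_k)=0$. This forces $\deg u_k\le k$, a contradiction.

(2) Since $\Delta_J$ is a coassociative, counital algebra map, $m_J$ is a group law for which the linear Poisson structure is multiplicative. The expansion of $R_J$ gives $\Delta_J-\Delta_J^{21}=\hbar\delta+O(h^2)$ on $\mathfrak g$. The tangent Lie bialgebra is therefore $\mathfrak g^*$. A formal Poisson–Lie group is determined by its Lie bialgebra, and the claim follows. ∎

Drinfeld's identification of $U'_J/hU_J'$ with the formal functions on $G^*$ is a Hopf algebra isomorphism whose linear part is the identity. Thus $\pi_J$ is the linearisation considered in [EEM] and [TLX].

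## 5. Semiclassical limit of the twist

We return to the Manin triple $\mathfrak d$ and the twist (3.3). All maps in this section are formal.

### 5.1 The coproduct $\Delta_K$

With both factors large, $\operatorname{ad}(h\Omega^\lambda)$ is filtered. Since $\log K$ is a Lie series in the $h\Omega^\lambda$, the map $\Delta_K$ is filtered as well. It induces a map $m:\mathfrak d\times\mathfrak d\to\mathfrak d$ with linear part $x+y$. Moreover $m(x,y)_0=x_0+y_0$, because $\Delta_K=\Delta$ on $\mathfrak d_0$.

The restriction $m:\mathfrak p\times\mathfrak q\to\mathfrak d$ is a formal isomorphism. From now on we write
$$B=m(x,y),\qquad x\in\mathfrak p,\quad y\in\mathfrak q.$$
The weight zero components of $x$ and $y$ are then the elements $x_0,y_0$ of 2.5.

On large factors, $\phi$ and $\phi^{-1}$ are filtered, and $\phi$ induces this change of variables. On small factors, $\phi$ induces $u\mapsto\Delta(u)v$.

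### 5.2 Associators and hexagons

The sum $\Omega^0_{a,b}+\Omega^0_{b,c}+\Omega^0_{a,c}$ commutes with each of its terms, and $\log\Phi$ has no linear term. In $\Phi^0_{a,b,c}$, we may therefore replace one of these three terms by minus the sum of the other two. We use this to eliminate a term joining two large factors.

Of the remaining terms $h\Omega^0_{jk}$, one joining two small factors has limit $0$. One joining a small factor $j$ to a large factor with variable $x$ has limit $x_0^{(j)}$, where the superscript indicates the factor.

**Lemma.** *The following holds:*
$$\sigma_+(B)=\varphi_y\,\sigma_+(y)\,\varphi\,\sigma_+(x)\,\varphi_x^{-1},\qquad\sigma_-(B)=\varphi_x\,\sigma_-(x)\,\varphi^{-1}\sigma_-(y)\,\varphi_y^{-1}.$$

*Proof.* The hexagon relations of $\mathfrak U_K$ read
$$(\operatorname{id}\otimes\Delta_K)R_K=(\Phi^0_{2,3,1})^{-1}(R_K)_{13}\,\Phi^0_{2,1,3}\,(R_K)_{12}\,(\Phi^0_{1,2,3})^{-1},$$
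$$(\Delta_K\otimes\operatorname{id})R_K=\Phi^0_{3,1,2}\,(R_K)_{13}\,(\Phi^0_{1,3,2})^{-1}(R_K)_{23}\,\Phi^0_{1,2,3}.$$
Take factors $2,3$ large in the first, and factors $1,2$ large in the second, with variables $x,y$ in that order. The rules above and (4.1) give the stated identities factor by factor. ∎

### 5.3 The twist $F$

**Proposition.** *Both $F$ and $F_{21}$ have semiclassical limits, given by*
$$\operatorname{scl}F=\varphi_x\,\sigma_-(x)\,\alpha,\qquad\operatorname{scl}F_{21}=\varphi_y\,\sigma_+(y)\,\beta.$$

*Proof.* Take one copy of $M$ in $M\otimes M$ large, with variables $x,y$, and the other small. By 5.2 and (4.1), the five factors of $\Theta$ have the following limits.

| Large factors | $(\Phi^0_{1,2,34})^{-1}$ | $\Phi^0_{2,3,4}$ | $(R_K)_{32}$ | $(\Phi^0_{3,2,4})^{-1}$ | $\Phi^0_{1,3,24}$ |
|---|---|---|---|---|---|
| $3,4$ | $1$ | $\varphi_x^{(2)}$ | $\sigma_-(x)^{(2)}$ | $(\varphi^{-1})^{(2)}$ | $\varphi_x^{(1)}$ |
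| $1,2$ | $\varphi_y^{(3)}\varphi_y^{(4)}$ | $1$ | $\sigma_+(y)^{(3)}$ | $1$ | $\varphi^{(3)}$ |

By 5.1 and (3.3), the limits $f=\operatorname{scl}F$ and $f'=\operatorname{scl}F_{21}$ exist, and are uniquely determined by
$$\Delta(f)v=\varphi_xv_{\mathfrak p}\otimes\varphi_x\sigma_-(x)\varphi^{-1}v_{\mathfrak q},\qquad\Delta(f')v=\varphi_y\sigma_+(y)\varphi\,v_{\mathfrak p}\otimes\varphi_yv_{\mathfrak q}.$$

Since $\mathfrak p$ is a $\mu$–stable subalgebra, $\sigma_\pm(x)$ lie in its formal group. Thus $\sigma_\pm(x)$ and $\alpha$ fix $v_{\mathfrak p}$. Likewise, $\sigma_\pm(y)$ and $\beta$ fix $v_{\mathfrak q}$. From $\varphi=\beta\alpha^{-1}$ we get $\varphi^{-1}v_{\mathfrak q}=\alpha v_{\mathfrak q}$ and $\varphi v_{\mathfrak p}=\beta v_{\mathfrak p}$. The two grouplike elements in the statement therefore solve these equations. ∎

### 5.4 The $R$–matrix

**Proposition.** *The limits $\operatorname{scl}R_J$ and $\operatorname{scl}R_J^{21}$ exist, and are the Taylor series of the maps $p$ and $q$ of (2.7) respectively.*

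*Proof.* Insert Lemma 5.2 and Proposition 5.3 into $R_J=F_{21}^{-1}R_KF$. After cancellation,
$$\operatorname{scl}R_J=\alpha^{-1}\sigma_+(x)\sigma_-(x)\alpha,\qquad\operatorname{scl}R_J^{21}=\beta^{-1}\sigma_-(y)\sigma_+(y)\beta.$$
Set $p_0=\alpha^{-1}e^{\pi ix_0}\alpha$ and $q_0=\beta^{-1}e^{\pi iy_0}\beta$. By Proposition 2.2, there are $\tilde p_\pm\in P_\pm$ and $\tilde q_\pm\in Q_\pm$ such that
$$\alpha^{-1}\sigma_+(x)\alpha=\tilde p_+p_0,\qquad\alpha^{-1}\sigma_-(x)\alpha=p_0\tilde p_-,$$
$$\beta^{-1}\sigma_+(y)\beta=q_0\tilde q_+,\qquad\beta^{-1}\sigma_-(y)\beta=\tilde q_-q_0.$$
The two limits are then $\tilde p_+p_0^2\tilde p_-$ and $\tilde q_-q_0^2\tilde q_+$.

In this notation, Lemma 5.2 becomes
$$\sigma_+(B)=k_+\,\tilde q_+\tilde p_+\,p_0\alpha^{-1}\varphi_x^{-1},\qquad\sigma_-(B)=k_-\,\tilde p_-\tilde q_-\,q_0\beta^{-1}\varphi_y^{-1}.$$
Compare this with $\sigma_\pm(B)=S_\pm(B)e^{\pi iB_0}$ in $D_\pm\rtimes D_0$. We obtain
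$$S_+(B)=k_+\tilde q_+\tilde p_+k_+^{-1},\qquad S_-(B)=k_-\tilde p_-\tilde q_-k_-^{-1}.$$
The factorisations (2.6) are unique, so $\tilde p_\pm=p_\pm$ and $\tilde q_\pm=q_\pm$. ∎

### 5.5 The map $\pi_J$

**Theorem.** *The twist $J$ quantises $r_{\mathfrak d}$, the coproduct $\Delta_J$ is filtered, and $\pi_J$ is the Taylor series of $\mathcal S_{\mathfrak d}$.*

*Proof.* Write $R=R_J$ and $j=\operatorname{scl}J$. The identity $R^{21}R=J^{-1}e^{\hbar\Omega}J$ gives $qp=j^{-1}e^{2\pi iB}j$. Since $p\in P$ and $q\in Q$, their linear terms are $2\pi iB_{\mathfrak p}$ and $2\pi iB_{\mathfrak q}$.

The coefficient of $h$ in $R$ lies in $U\mathfrak d\otimes\mathfrak d$, because $\operatorname{scl}R$ exists and $(\operatorname{id}\otimes\varepsilon)R=1$. It is therefore determined by the linear term of $p$, and $R=1+\hbar r_{\mathfrak d}+O(h^2)$.

Apply to the first factor of $R$ and $R^{21}$ linear forms on $U\mathfrak d$ which vanish at $1$. This produces elements $u_k\in(U\mathfrak d)'$ with $u_k=he_k+O(h^2)$, where $\{e_k\}$ is a basis of $\mathfrak d$. By successive approximation, every element of $(U\mathfrak d)'$ is an $h$–adically convergent linear combination of monomials in $h$ and the $u_k$.

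The identities
$$(\operatorname{id}\otimes\Delta_J)R=R_{13}R_{12},\qquad(\operatorname{id}\otimes\Delta_J)R^{21}=R_{21}R_{31}$$
show that $\Delta_J(u_k)\in(U\mathfrak d^{\otimes2})'$, with both factors large. Hence $\Delta_J$ is filtered.

The semiclassical limits of the same identities are
$$p(m_J(B,B'))=p(B')p(B),\qquad q(m_J(B,B'))=q(B)q(B').$$
Thus $(q,p^{-1})$ is a homomorphism of formal groups whose differential is (2.5). By Proposition 4.2, it equals $\pi_J$. ∎

## 6. Analytic linearisation

### 6.1 Descent from a presentation

Let $\varpi:\mathfrak d\to\mathfrak g$ be any presentation of $(\mathfrak g,r,\mu)$. Set $J_{\mathfrak g}=\varpi^{\otimes2}(J)$, and let $Z$ be the preimage of $Z_{\mathfrak d}$ under $\varpi^*:\mathfrak g^*\to\mathfrak d^*$. Whether $\xi$ lies in $Z$ depends only on $\xi|_{\mathfrak g_0}$. Let $\Pi:G^*\to D^*$ be the immersion integrating $\varpi^*$.

**Theorem.** *The twist $J_{\mathfrak g}$ quantises $r$. Its semiclassical limit is the Taylor series of a holomorphic Poisson map $\mathcal S$ from the universal cover of $\mathfrak g^*\setminus Z$ to $G^*$, and*
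$$\Pi\circ\mathcal S=\mathcal S_{\mathfrak d}\circ\varpi^*.$$

*Proof.* The first claim follows by applying $\varpi$ to Theorem 5.5. Since $\varpi$ maps $(U\mathfrak d)'$ onto $(U\mathfrak g)'$, the coproduct $\Delta_{J_{\mathfrak g}}$ is filtered, and $\varpi^*$ intertwines the two formal group laws. Therefore
$$\Pi\circ\pi_{J_{\mathfrak g}}=\pi_J\circ\varpi^*,$$
since both sides are homomorphisms with the same differential.

Put $s=\mathcal S_{\mathfrak d}\circ\varpi^*$. By Theorem 5.5, the Taylor series of $s^{-1}ds$ takes values in the Lie algebra of $G^*$. The same then holds for $s^{-1}ds$ itself. This flat form integrates on the universal cover to a map $\mathcal S$ into $G^*$, with $\mathcal S(0)=1$ and $\Pi\circ\mathcal S=s$.

The Taylor series of $\mathcal S$ is the Poisson map $\pi_{J_{\mathfrak g}}$. By the identity theorem, $\mathcal S$ is Poisson. ∎

### 6.2 Proof of Theorem A

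Take the canonical presentation. Then $Q=G^*$, and the projection $D^*\to Q$ is a left inverse of $\Pi$. Hence $\mathcal S=q\circ\varpi^*$.

Part (1) and the Poisson property are Theorem 6.1. The Jacobian of $\mathcal S$ is non–zero at $0$, hence generically. The statement on branches was proved in 2.6.

For (3), it suffices by 2.5 to show that $\mathfrak d_0$ is nilpotent if $\mathfrak g_0$ is. The $r$–matrix $-r^{21}$ defines the same cobracket as $r$. It gives a second homomorphism $\varpi':\mathfrak d\to\mathfrak g$, namely $\varpi'(x+\xi)=x-(\operatorname{id}\otimes\xi)r$.

The two formulas show that $\operatorname{Ker}\varpi=(\operatorname{Ker}\varpi')^\perp$. As a module over itself, $\mathfrak d_0$ therefore has a submodule $\mathfrak g_0^*$, acted on through $\varpi'$, with quotient $\mathfrak g_0$, acted on through $\varpi$. Both actions are nilpotent, and Engel's theorem concludes the proof. ∎

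### 6.3 The standard $r$–matrix

Let $\mathfrak g$ be semisimple with Cartan subalgebra $\mathfrak h$, and let $\mu\in\mathfrak h$ be real and regular. Let $\mathfrak b_\pm$ be the corresponding Borel subalgebras, and $[\,\cdot\,]$ the projection onto $\mathfrak h$. The standard $r$–matrix has the presentation $\mathfrak d=\mathfrak g\oplus\mathfrak h$, with the difference of the two invariant forms and
$$\mathfrak p=\{(b,[b]):b\in\mathfrak b_+\},\qquad\mathfrak q=\{(b,-[b]):b\in\mathfrak b_-\}.$$

Here $\Phi^0=1$, and elements of $U\mathfrak d$ of positive weight kill $v_{\mathfrak p}$. By (3.1) and Proposition 2.2,
$$\Theta(v\otimes v)=e^{\pi ih\Omega^0_{23}}(v\otimes v).$$
Thus $F=e^{\pi ihr^0}$, where $r^0$ is the canonical element of $\mathfrak p_0\otimes\mathfrak q_0$. Its image under $\varpi$ is $e^{\hbar\Omega^0/4}$.

The twist $J_+$ of [TLX] is normalised by powers of $z$ rather than $-iz$. In $U\mathfrak g^{\otimes2}[[h]]$ we therefore have $J_+=e^{-\hbar\Omega/4}Ke^{\hbar\Omega^0/4}$, and so
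$$J_{\mathfrak g}=e^{\hbar\Omega/4}J_+.$$
The prefactor is symmetric and invariant, and changes neither the coproduct nor the $R$–matrix. In this case $\mathcal S$ is Boalch's map, and Theorem 6.1 is the main theorem of [TLX].

### 6.4 Proof of Corollary B

We use the classification of Belavin–Drinfeld [BD], in its form for reductive Lie algebras [Ho, Thm. 6.3], [Ya, Thm. 3.2]. It provides a Cartan subalgebra $\mathfrak h$, a positive system, and a bijection $\tau$ between two sets of simple roots, extended additively, with the following property. The cobracket is given by an $r$–matrix which is a linear combination of an element of $\mathfrak h\otimes\mathfrak h$ and of tensors
$$e_{-\gamma}\otimes e_\gamma,\qquad e_{-\gamma}\wedge e_{\tau^n\gamma}\qquad(\gamma>0).$$

Let $\mu$ be the inner derivation which multiplies $e_\gamma$ by the height of $\gamma$. Since $\tau$ preserves heights, $\mu$ annihilates this $r$–matrix. It also annihilates $r$, which differs from it by an invariant tensor. The eigenvalues of $\mu$ are integers and $\mathfrak g_0=\mathfrak h$, so Theorem A applies.

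Finally, every Lie bialgebra structure on a complex simple Lie algebra is quasitriangular, and its symmetric part is either zero or non–degenerate. ∎

## 7. Obstructions to entire linearisation

This section proves Theorem C.

### 7.1 Two Jordanian structures

For $\epsilon\in\{0,1\}$, let $\mathfrak g^\epsilon$ have basis $t,x,y$, with
$$[t,x]=2x,\qquad[t,y]=-2y,\qquad[x,y]=\epsilon t,\qquad r=t\otimes x-x\otimes t.$$
Then $\mathfrak g^0$ is solvable and $\mathfrak g^1=\mathfrak{sl}_2$. The cobracket is $\delta(t)=2t\wedge x$, $\delta(x)=0$, $\delta(y)=2y\wedge x$.

The dual group is $\mathbb C^3\ni(T,X,Y)$, with product
$$\big(T_1e^{X_2}+e^{-X_1}T_2,\ \ X_1+X_2,\ \ Y_1e^{X_2}+e^{-X_1}Y_2\big)$$
and Poisson bracket
$$\{T,X\}=2\sinh X,\qquad\{T,Y\}=-2Y\cosh X,\qquad\{X,Y\}=\epsilon T.$$
Indeed, the addition formulas for $\sinh$ and $\cosh$ show that this bracket is multiplicative, and the lowest order terms give the required Lie bialgebra. For $\epsilon=1$, this is the classical limit of Ohn's quantum group [Oh]. The function
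$$C=\epsilon T^2+4Y\sinh X$$
is a Casimir.

Suppose that an entire linearisation exists, and regard $T,X,Y,C$ as entire functions of $(t,x,y)$. Since $T,X,Y$ are local coordinates at $0$, the function $C$ is a Casimir near $0$, and hence everywhere.

### 7.2 The solvable case

Let $\epsilon=0$, and choose a point where $xy\neq0$ and $C\ne0$. The symplectic leaf through it is a level set of $xy$, isomorphic to $\mathbb C\times\mathbb C^\times$.

On this leaf $C$ is a non–zero constant, so $X$ omits $\pi i\mathbb Z$. By Picard's theorem, $X$ is constant on the leaf. Then $2\sinh X=\{T,X\}=0$ there, which contradicts $C\neq0$. ∎

### 7.3 The case of $\mathfrak{sl}_2$

Let $\epsilon=1$, and let $\mathcal N=\{t^2+4xy=0\}\setminus\{0\}$. This is a single coadjoint orbit with $0$ in its closure, so $C=0$ on $\mathcal N$.

The critical point of $C$ at $0$ is non–degenerate, hence isolated. Since $dC$ is invariant, it vanishes nowhere on $\mathcal N$. It follows that $T$, $Y$ and $\sinh X$ have no common zero on $\mathcal N$. The relation $T^2=-4Y\sinh X$ then shows that $Y\neq0$ at every zero of $\sinh X$ on $\mathcal N$.

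Restrict these functions to the curve $\mathbb C\to\mathcal N$, $a\mapsto(2ab,a^2,-b^2)$. For small $b\ne0$, the function $X$ is not constant on it, since $X=x$ to first order.

By the previous paragraph, all zeros of $e^{2X}-1=2e^X\sinh X$ on this curve have even order. Hence $e^{2X}-1=g^2$ for a non–constant entire function $g$. But $g^2+1=e^{2X}$ never vanishes, so $g$ omits both $i$ and $-i$. This contradicts Picard's theorem. ∎

### 7.4 The factorisable case

Let $\mathfrak d$ be the double of $\mathfrak g^1$. It is factorisable of dimension $6$. The inclusion $\mathfrak g^1\to\mathfrak d$ and the projection $\varpi:\mathfrak d\to\mathfrak g^1$ are Lie bialgebra maps whose composite is the identity. They induce Poisson maps $D^*\to G^*$ and $(\mathfrak g^1)^*\to\mathfrak d^*$.

Composing an entire linearisation of $D^*$ with these two maps would give one of $G^*$, contrary to 7.3. This completes the proof of Theorem C. ∎

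## References

[AM] A. Alekseev, E. Meinrenken, *Linearization of Poisson Lie group structures*, arXiv:1312.1223.

[BJL] W. Balser, W. B. Jurkat, D. A. Lutz, *Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations*, J. Math. Anal. Appl. 71 (1979).

[BD] A. A. Belavin, V. G. Drinfeld, *Triangle equations and simple Lie algebras*, Soviet Sci. Rev. Sect. C Math. Phys. Rev. 4 (1984).

[Bo1] P. Boalch, *Stokes matrices, Poisson Lie groups and Frobenius manifolds*, Invent. Math. 146 (2001).

[Bo2] P. Boalch, *G–bundles, isomonodromy, and quantum Weyl groups*, Int. Math. Res. Not. (2002).

[BTL] T. Bridgeland, V. Toledano Laredo, *Stokes factors and multilogarithms*, arXiv:1006.4623.

[Dr1] V. G. Drinfeld, *Quantum groups*, Proceedings of the ICM, Berkeley, 1986.

[Dr2] V. G. Drinfeld, *On quasitriangular quasi–Hopf algebras and a group closely connected with $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991).

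[EEM] B. Enriquez, P. Etingof, I. Marshall, *Comparison of Poisson structures and Poisson–Lie dynamical r–matrices*, arXiv:math/0412342.

[EH] B. Enriquez, G. Halbout, *Poisson algebras associated to quasi–Hopf algebras*, Adv. Math. 186 (2004).

[EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, I*, Selecta Math. 2 (1996).

[ESS] P. Etingof, T. Schedler, O. Schiffmann, *Explicit quantization of dynamical r–matrices for finite dimensional semisimple Lie algebras*, J. Amer. Math. Soc. 13 (2000).

[GV] M. Gekhtman, D. Voloshyn, *Generalized cluster structures related to Poisson duals of $\mathrm{SL}_n$*, arXiv:2312.04859.

[Ho] T. J. Hodges, *On the Cremmer–Gervais quantizations of SL(n)*, arXiv:q-alg/9506018.

[HY] T. J. Hodges, M. Yakimov, *The double and dual of a quasitriangular Lie bialgebra*, arXiv:math/0008086.

[LWX] Q. Li, Z. Wang, X. Xu, *Stokes phenomenon and quantum supergroup $U_q(\mathfrak{gl}(m|n))$*, arXiv:2606.00993.

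[Oh] C. Ohn, *A $*$–product on SL(2) and the corresponding nonstandard quantum–$U(\mathfrak{sl}(2))$*, Lett. Math. Phys. 25 (1992).

[TL1] V. Toledano Laredo, *Cohomological construction of relative twists*, arXiv:math/0506527.

[TL2] V. Toledano Laredo, *Quasi–Coxeter quasitriangular quasibialgebras and the Casimir connection*, arXiv:1601.04076.

[TLX] V. Toledano Laredo, X. Xu, *Stokes phenomena, Poisson–Lie groups and quantum groups*, arXiv:2202.10298.

[X1] X. Xu, *Stokes phenomenon, Gelfand–Zeitlin systems and relative Ginzburg–Weinstein linearization*, arXiv:1701.08113.

[X2] X. Xu, *Quantum Stokes matrices and quantum Riemann–Hilbert–Birkhoff maps*, arXiv:2606.31809.

[Ya] M. Yakimov, *Symplectic leaves of complex reductive Poisson–Lie groups*, arXiv:math/0004102.
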